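# The asymptotic number of maximal antichains in the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilinca and Kahn determined the asymptotics of the logarithm of the number of maximal antichains of the Boolean lattice $\mathcal B_n$. We determine the asymptotics of the number itself. It is $(1+o(1))\,n\,e^{\lambda}D(n-1)$, where $D$ is the Dedekind number and $\lambda=\Theta(n^{3/2})$ is explicit. The same proof gives the asymptotic number of maximal independent sets in levels $k$ and $k+1$ of the cube whenever $k/n$ is bounded away from $0$ and $1$.

## 1. Introduction

Write $\mathrm{ma}$ for the number of maximal antichains and $\mathrm{mis}$ for the number of maximal independent sets. Let $L_j$ be the $j$th level of $\mathcal B_n$, let $\mathcal B_{n,k}$ be the graph induced by the cube $Q_n$ on $L_k\cup L_{k+1}$, and let $\log=\log_2$.

**Previous results.** Answering questions of Duffus, Frankl and Rödl, Ilinca and Kahn [IK] proved
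$$\log \mathrm{ma}(\mathcal B_n)\sim\binom{n-1}{\lfloor n/2\rfloor},\qquad \log\mathrm{mis}(Q_n)\sim 2^{n-2},\qquad \log \mathrm{mis}(\mathcal B_{n,k})\sim\binom{n-1}{k},$$
and asked for the asymptotics of the three numbers themselves. Since then:

* Kahn and Park [KP1] proved $\mathrm{mis}(Q_n)\sim 2n\,2^{2^{n-2}}$.
* Balogh, Treglown and Wagner [BTW] showed that $\log\mathrm{mis}(\mathcal B_{n,k})\ge\binom{n-1}{k}+\Omega(n^{3/2})$ for $k$ within about $\sqrt n$ of $n/2$. This refutes the formulas conjectured in [IK] for the other two problems.
* Balogh, Chen and Garcia [BCG] found the asymptotics of $\mathrm{mis}(\mathcal B_{n,k})$ for $n=2k+1$.

For $\mathrm{ma}(\mathcal B_n)$, to my knowledge, only the logarithmic asymptotics were known. The estimate of [IK] is still the one quoted in the December 2026 preprint [AB].

**New results.** Let $D(m)$ be the number of all antichains (equivalently, down-sets) of $\mathcal B_m$, and put
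$$\lambda_{n,k}=\frac{k(n-1-k)}{2^{n}}\binom{n-1}{k}.$$

**Theorem 1.** As $n\to\infty$,
$$\mathrm{ma}(\mathcal B_n)=(1+o(1))\;n\,\exp\big(\lambda_{n,\lfloor n/2\rfloor}\big)\,D(n-1).$$

**Theorem 2.** Fix $\eta>0$. Uniformly for $\eta n\le k\le(1-\eta)n$,
$$\mathrm{mis}(\mathcal B_{n,k})=(1+o(1))\;n\,\exp(\lambda_{n,k})\,2^{\binom{n-1}{k}}.$$

Korshunov's asymptotic formula for $D(m)$ (see [Ko] and [JMP, Theorem 1.1]) makes Theorem 1 fully explicit, although our proof does not use it. For example, if $m=n-1$ is even, then
$$\mathrm{ma}(\mathcal B_n)\sim n\,2^{\binom m{m/2}}\exp\left[\binom{m}{m/2+1}\Big(2^{-m/2}+\frac{m^2-2m-16}{2^{m+5}}\Big)+\frac{m^2}{2^{m+3}}\binom m{m/2}\right].$$

The case $n=2k+1$ of Theorem 2 is the theorem of [BCG]. In the range of Theorem 2, the formula $n2^{\binom{n-1}k}$ conjectured in [IK] is correct exactly when $\lambda_{n,k}\to0$. The transition is at $|k-n/2|\sim\frac12\sqrt{3n\ln n}$.

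**Method.** We bound the number of maximal antichains in convex sets of small degree and prove a stability theorem with linear error (§3). We then build containers whose number is small compared with the saving they give (§5). This yields the typical structure (§6), and a switching argument gives the count (§7).

Several ideas come from earlier work. The use of convexity is from [IK]. Lemma 3 refines the inductions of [HT] and [IK], in the spirit of [KP2]. The containers follow Sapozhenko's scheme of sampling and cleaning [S], and the plan of locating a canonical matching follows [KP1, BCG]. The local configurations responsible for the factor $e^\lambda$ were found in [BTW].

## 2. Set-up

Let $m=n-1$. We treat two cases together.

* **(A)** $P=\mathcal B_n$, $\eta=1/3$, $K=\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$, and the weight function on $P$ is $w\equiv1/2$.
* **(B)** $P=L_k\cup L_{k+1}$ with $\eta n\le k\le(1-\eta)n$ and $\eta\le 1/3$, and $K=\{k\}$. Here $w=(n-k)/n$ on $L_k$ and $w=k/n$ on $L_{k+1}$.

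For $k\in K$ put $M=\binom mk$ and $\lambda=\lambda_{n,k}$. These do not depend on the choice of $k\in K$. Put $\Xi=D(m)$ in (A) and $\Xi=2^M$ in (B). We must prove
$$\mathrm{ma}(P)=(1+o(1))\,n\,e^\lambda\,\Xi.\tag{1}$$
Throughout, $n$ is large and implied constants depend only on $\eta$. Note that $\eta\le w\le1$, $M=2^{\Omega(n)}$, $|P|=O(\sqrt nM)$, $\lambda=O(n^{3/2})$ and $\Xi\ge2^M$.

We regard each subset of $P$ as a graph, with distinct comparable elements adjacent. Write $N[J]$ for $J$ together with its neighbours. A set $Z$ is *convex* if $u<v<u'$ and $u,u'\in Z$ imply $v\in Z$.

A *phase* is a pair $\phi=(i,k)\in[n]\times K$. Its matching $\mathcal M_\phi$ consists of the $M$ edges $\{x,x\cup\{i\}\}$ with $|x|=k$ and $i\notin x$. This matching is induced, and each of its edges has weight $1$. Its vertex set is denoted $V_\phi$. Different phases share no edge.

If $I$ is a maximal antichain of $Z$, $J\subseteq I$, and $I'\subseteq Z$ is any antichain containing $I\setminus J$, then maximality of $I$ gives
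$$I\setminus J=I'\setminus N[J].\tag{2}$$
Thus $J$ and $I'$ determine $I$. In particular,
$$\mathrm{ma}(Z)\le 2^{|Z\setminus Z'|}\,\mathrm{ma}(Z')\qquad\text{for }Z'\subseteq Z.\tag{3}$$

The *Johnson graph* on a level joins two sets whose symmetric difference has size $2$. We use four known facts.

* **(F1)** [BCN, §9.1] The Laplacian of the Johnson graph on $L_\ell$ has eigenvalues $d(n+1-d)$, $0\le d\le\min(\ell,n-\ell)$. The eigenspaces for $d=0,1$ span the affine functions. Hence if $A\subseteq L_\ell$ has density $\alpha$ and $1_A$ has mean square distance $\rho$ from the affine functions, at least $|L_\ell|\,\big(n\alpha(1-\alpha)+(n-2)\rho\big)$ Johnson edges leave $A$.
* **(F2)** (Filmus [F, Theorem 3.1].) If also $\ell/n$ is bounded away from $0$ and $1$, then $A$ differs in $O(\rho|L_\ell|)$ elements from one of $\emptyset$, $L_\ell$, $\{v:i\in v\}$, $\{v:i\notin v\}$, for some $i$.
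* **(F3)** (Kruskal–Katona, in Lovász's form [L].) A family of $\binom ra$ sets of size $a$, with $r\ge a$ real, has at least $\binom rb$ subsets of size $b\le a$.
* **(F4)** In a graph of maximum degree $n^{O(1)}$, a given vertex lies in $n^{O(r)}$ connected sets of size at most $r$. (Walk around a spanning tree.)

## 3. Convex sets of small degree

Put $\sigma(Z)=\sum_{v\in Z}\max(d_Z(v)-1,0)$, where $d_Z$ is the degree in $Z$.

**Lemma 3.** If $Z\subseteq P$ is convex with maximum degree at most $\Delta$, where $\Delta\geq1$, then
$$\log\mathrm{ma}(Z)\le w(Z)-\frac{\eta\,\sigma(Z)}{100\Delta}.$$

*Proof.* We first show by induction that $\log \mathrm{ma}(Z)\le\mu(Z):=|Z|/2-\sigma(Z)/(200\Delta)$. This is clear if all degrees are at most $1$. Deleting a vertex lowers $\sigma$ by at most $2\Delta$, so it lowers $\mu$ by at least $0.49$. Let $\theta=2^{-0.49}$.

Suppose some degree is at least $3$. Then some minimal or maximal element $v$ has degree at least $3$. Indeed, by convexity the bottom of any 3-element chain has degree at least $3$, and if there is no such chain then every element is minimal or maximal. The sets $Z\setminus\{v\}$ and $Z\setminus N[v]$ are convex, so
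$$\mathrm{ma}(Z)\le \mathrm{ma}(Z\setminus\{v\})+\mathrm{ma}(Z\setminus N[v])\le(\theta+\theta^4)2^{\mu(Z)}.$$

Otherwise the maximum degree is $2$. Then $Z$ has no 3-element chain, so it is triangle-free and all its subsets are convex. There are two possibilities.

* Some component is a path with at least three vertices, beginning $u,v$. Every maximal antichain contains $u$ or $v$, so $\mathrm{ma}(Z)\le(\theta^2+\theta^3)2^{\mu(Z)}$.
* Some component is a cycle, with consecutive vertices $u,v,u'$. Every maximal antichain contains $u$, or contains $v$, or contains $u'$ but not $u$. Deleting $N[u]$, $N[v]$ or $N[u']\cup\{u\}$ respectively gives $\mathrm{ma}(Z)\le(2\theta^3+\theta^4)2^{\mu(Z)}$.

All three coefficients are below $0.98$. This completes the induction and proves case (A).

In case (B), $\log\mathrm{ma}(Z)$ is also at most $|Z\cap L_k|$ and at most $|Z\cap L_{k+1}|$. Average the three bounds with coefficients $2\eta$, $(n-k)/n-\eta$ and $k/n-\eta$. ∎

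Let $\psi=\eta n/1000$. Call $Z\subseteq P$ *thin* if it is convex with maximum degree at most $\psi$, and define its *deficiency* by
$$\delta(Z)=M-\log\mathrm{ma}(Z).$$

Let $C$ be a uniformly random maximal chain of $\mathcal B_n$, and set
$$h(Z)=M\Pr(C\cap Z\ne\emptyset)\le M,\qquad p(v)=h(\{v\})=M\Big/\binom n{|v|}.$$
Then $p\ge w$ on $P$, and $h$ is additive over components. For an edge $e$ between $L_j$ and $L_{j+1}$,
$$h(e)=M\,\frac{(n-j)+(j+1)-1}{n\binom mj}=\frac{M}{\binom mj}.\tag{4}$$
Call $v\in P$ *far* if $p(v)>4$, and *near* otherwise. The near elements fill consecutive levels, include every $V_\phi$, and satisfy $\eta n\le|v|\le(1-\eta)n+1$.

For convex $Z$, let $Z^-$ be the set of elements of $\mathcal B_n\setminus Z$ lying below some element of $Z$, and let $Z^+=\mathcal B_n\setminus(Z\cup Z^-)$. Both $Z^-$ and $Z\cup Z^-$ are down-sets. A *jump* is a covering pair $a<b$ with $a\in Z^-$ and $b\in Z^+$. Let $\mathcal E_j$ be the set of components of $Z$ that consist of a single edge between $L_j$ and $L_{j+1}$.

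**Lemma 4.** Let $Z$ be thin. Then $\delta(Z)\ge0$, and if $\delta(Z)\le t$ the following hold.

(a) $M-h(Z)\le t$, $\ \sigma(Z)\le nt$, $\ w(Z)\le M+4t$, and $Z$ has $O(t)$ far elements.

(b) $\sum_{j\in K}|\mathcal E_j|\ge M-O(nt)$.

(c) There are $O(nt)$ jumps with an end in $P$.

*Proof.* Write $\sigma=\sigma(Z)$. Let $Z_0$ be the set of isolated vertices, let $Z_*$ be the union of the components with at least three vertices, and let $f$ be the number of far elements of $Z_*$. By convexity every other component belongs to some $\mathcal E_j$. Each edge of $Z_*$ has an end of degree at least $2$, so $Z_*$ has at most $2\sigma$ edges and at most $4\sigma$ vertices.

Order $Z_*$ by nondecreasing $\binom n{|v|}$, and let $d'(v)$ be the number of later neighbours of $v$. For a later neighbour $u$ we have $\Pr(u\in C\mid v\in C)\le2/n$. For example, if $v<u$ then $|v|<n/2$ and this probability is $1/\binom{n-|v|}{|u|-|v|}$. The exceptional pair $\{\emptyset,[n]\}$ cannot lie in a thin set. Considering the last element of $Z_*$ that lies on $C$, and using $2d'(v)/n\le1/2$, we get
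$$h(Z_*)\ge\sum_{v\in Z_*}p(v)\Big(1-\frac{2d'(v)}n\Big)\ge w(Z_*)-\frac{4\sigma}n+f.\tag{5}$$
Lemma 3 gives $\log\mathrm{ma}(Z_*)\le w(Z_*)-10\sigma/n$. Adding over components,
$$\delta(Z)\ \ge\ \big(M-h(Z)\big)+\eta|Z_0|+\frac\sigma n+f+\sum_j\sum_{e\in\mathcal E_j}\big(h(e)-1\big).$$
By (4), every term is nonnegative. An edge with a far end has $h(e)>4$, and (4) and (5) give $w(Z)\le h(Z)+4\sigma/n$. This proves (a).

An edge of $\mathcal E_j$ with $j\notin K$ has $h(e)\ge1+1/n$, so there are at most $nt$ such edges. Since $M-t\le\log\mathrm{ma}(Z)\le\sum_j|\mathcal E_j|+|Z_*|$, (b) follows.

A maximal chain contains at most one jump, and if it contains one then it misses $Z$. Each covering pair with an end in $P$ lies in $C$ with probability $\Omega(1/(nM))$. So (c) follows from $M-h(Z)\le t$. ∎

**Lemma 5 (stability).** For every thin $Z$ there is a phase $\phi$ such that all but $O(n\delta(Z))$ edges of $\mathcal M_\phi$ are components of $Z$.

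*Proof.* Put $t=\delta(Z)$ and $\varepsilon=nt/M$. We may assume that $\varepsilon$ is below a small constant. Let $k=\max K$ and $\ell=k+1$. By Lemma 4(b), after complementing all sets if necessary in case (A), we may assume $|\mathcal E_k|\ge M/3$.

Let $A=(Z\cup Z^-)\cap L_\ell$, and define $\alpha,\rho$ as in (F1). If $v\in A$ is not the upper end of an edge of $\mathcal E_k$, then every chain through $v$ misses all edges of $\bigcup_{j\in K}\mathcal E_j$. By (4) and Lemma 4(b) there are $O(nt)$ such $v$. So $|A|=|\mathcal E_k|+O(nt)$. As $|\mathcal E_k|\le M=(\ell/n)|L_\ell|$, we have $\alpha=\Omega(1)$ and $\alpha\le\ell/n+O(\varepsilon)$.

Consider a Johnson edge $vv'$ with $v\in A$ and $v'\notin A$, and put $u=v\cap v'$. Either $u\in Z^-$ and $u<v'$ is a jump, or $uv$ is an edge of $Z$. At most $|A|+\sigma(Z)$ edges of $Z$ have their upper end in $L_\ell$, and each accounts for at most $n-\ell$ Johnson edges. So at most $(n-\ell)|A|+O(n^2t)$ Johnson edges leave $A$. Comparison with (F1) gives
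$$\alpha(\ell/n-\alpha)+\rho/2\le O(\varepsilon).$$
Hence $\rho=O(\varepsilon)$ and $\alpha\ge\ell/n-O(\varepsilon)$, so $|\mathcal E_k|\ge M-O(nt)$. Let $A'$ be the set given by (F2), so that $|A\triangle A'|=O(nt)$.

Consider an edge $u<v$ of $\mathcal E_k$. Only $O(nt)$ such edges have $v\notin A'$. If $v\in A'$, there are two possibilities:

* $A'=\{v':i\in v'\}$ and $v=u\cup\{i\}$;
* $u$ lies below at least $n-k-2$ other elements of $A'$.

In the second case none of these other elements is in $A$, because $uv$ is a component of the convex set $Z$. Each element of $A'\setminus A$ covers at most $n$ sets, so the second case occurs $O(nt)$ times. The remaining $M-O(nt)$ edges lie in $\mathcal M_{(i,k)}$. ∎

## 4. Defects, split antichains and switching

Fix a phase $\phi=(i,k)$ and write $V=V_\phi$. For $y\subseteq[n]\setminus\{i\}$, write $(y,0)=y$ and $(y,1)=y\cup\{i\}$. These two elements are *partners*, and both have *rank* $|y|$.

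Let $\Lambda$ be the Johnson graph on the $k$-subsets of $[n]\setminus\{i\}$, so that $V=\Lambda\times\{0,1\}$. The *trace* of $y$, and of $(y,0)$ and $(y,1)$, is
$$\tau(y)=\{x\in\Lambda: x\subseteq y\text{ or }y\subseteq x\}.$$
For $H\subseteq\Lambda$, let $H^r$ be the set of points of $\Lambda$ within distance $r$ of $H$, and put
$$V(H)=H\times\{0,1\},\qquad R(H)=\{v\in P:\tau(v)\subseteq H\}.$$
We record four elementary properties.

* **(T1)** Comparable elements have intersecting traces. An element $v\notin V$ is adjacent to an end of the matching edge over $x$ if and only if $x\in\tau(v)$.
* **(T2)** If $v\notin V$, then $\tau(v)$ is connected and is a union of sets $\tau(y)$ with $|y|=k\pm1$. Each such $\tau(y)$ is a clique of size $k+1$ or $n-k$, hence of size at least $\eta n$.
* **(T3)** If $v\notin V$ has fewer than $\eta n$ neighbours in $V\setminus V(H)$, then $v\in R(H^1)$. Indeed, each clique in (T2) must meet $H$.
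* **(T4)** $|R(H)|=O(n|H|)$. Indeed, by double counting, at most $|H|\binom mj/M$ sets of size $j$ have trace inside $H$.

Let $I$ be a maximal antichain of $P$. Its *defects* are the elements of $I\setminus V$, and $\Gamma(I)$ is the union of their traces. The *clusters* of $I$ are the components of $\Gamma(I)$ when points at distance at most $2$ are joined. The trace of each defect lies in a single cluster.

If $x\notin\Gamma(I)$, then $I$ contains exactly one end of the edge over $x$. If $x\in\Gamma(I)$, then at least one end is adjacent to a defect, and an end lies in $I$ exactly when it is adjacent to no defect. So for a cluster $G$, the set $I\cap R(G)$ is determined by its defects.

Call an antichain *$i$-split*, or just *split*, if it contains no pair $(y,0),(z,1)$ with $z\subset y$ and $|y\setminus z|\ge2$. Let $\mathcal S_i$ be the family of maximal antichains of $P$ that are $i$-split.

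**Lemma 6.** Every split antichain extends to a member of $\mathcal S_i$, and $|\mathcal S_i|=\Xi$. If $I\in\mathcal S_i$ and $x\in\Lambda$, then $I$ has an element that is $\ge(x,1)$ or $\le(x,0)$.

*Proof.* In case (A), for a down-set $F$ of $\mathcal B_m$ let
$$I_F=(\max F\times\{1\})\cup(\min(\mathcal B_m\setminus F)\times\{0\}).$$
This is an antichain, and it determines $F$. If $x\in F$, some element of $I_F$ is $\ge(x,1)$. If $x\notin F$, some element is $\le(x,0)$. So $I_F$ is maximal. It is split because no set lies strictly above a maximal element of $F$ and strictly below a minimal element of the complement.

Conversely, let $(A_0\times\{0\})\cup(A_1\times\{1\})$ be a split antichain. Let $F$ consist of all subsets of members of $A_1$ and all proper subsets of members of $A_0$. Then $A_1\subseteq\max F$ and $A_0\subseteq\min(\mathcal B_m\setminus F)$, so the antichain lies in $I_F$.

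In case (B), a split antichain cannot have defects adjacent to both ends of a matching edge. So it can be extended to contain one end of every matching edge. Each of the $2^M$ choices of ends has a unique maximal extension, because $P\setminus V$ is an antichain, and this extension is split. ∎

In particular $\mathrm{ma}(P)\ge\Xi\ge2^M$. No novelty is claimed for this elementary bound; compare [AB].

Say that a maximal antichain $I$ is *sealed at $H\subseteq\Lambda$* if every element of $I\setminus R(H)$ has trace disjoint from $H$. This holds, for example, when $H$ is a union of clusters.

Suppose $I$ is sealed at $H$. Put $J=I\cap R(H)$, and let $U$ consist of one end of each matching edge over $H$. Then $(I\setminus J)\cup U$ is an antichain, and it is split if $I\setminus J$ is. Let $I^U$ be a maximal extension of it, chosen in $\mathcal S_i$ whenever $I\setminus J$ is split.

**Lemma 7 (switching).** For fixed $H$ and $J$, the map $(I,U)\mapsto I^U$ is injective. Consequently, if $\mathcal I$ is either $\mathcal S_i$ or the family of all maximal antichains, at most $2^{-|H|}|\mathcal I|$ members $I$ of $\mathcal I$ are sealed at $H$ and have $I\cap R(H)=J$.

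*Proof.* We have $U=I^U\cap V(H)$, and (2) recovers $I$. ∎

## 5. Containers

Keep the phase fixed. Let $I$ be a maximal antichain, and let $G$ be either a cluster of $I$ or all of $\Lambda$. Define
$$X(I,G)=(I\cap R(G))\cup(V\setminus V(G)).$$
This set consists of isolated vertices and $M-|G|$ matching edges, so it is thin with deficiency $|G|$. Note that $X(I,\Lambda)=I$. For such a set $X$ put
$$\delta^*(X)=\min\{\delta(Z): Z\supseteq X,\ Z\text{ thin}\}\le|G|.$$

**Proposition 8.** Let $g\ge n^3$ and $g/(n\log n)\le t\le g$. There is a family $\mathcal C$ of at most $2^{t/6}$ subsets of $P$ with the following property. Whenever $X=X(I,G)$ with $|G|=g$ and $t/2<\delta^*(X)\le t$, some $S\in\mathcal C$ satisfies
$$X\subseteq S\subseteq V\cup R(G^2)\qquad\text{and}\qquad \mathrm{ma}(S)\le2^{M-t/2}.$$

*Proof.* Given $X$, we construct $S$ from three small sets $T,T_1,T_2$, and then count the possible triples.

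Choose a thin $Z\supseteq X$ with $\delta(Z)\le t$. Put $E=Z\triangle V$ and $s=t\log^2n$. Since $V\setminus Z\subseteq V(G)$, (T3) gives $E\subseteq R(G^1)$. Lemma 4(a) gives $w(Z\setminus V)\le g+4t$, so $|E|=O(g)$.

*Step 1: approximating $Z$.* Let $\mathcal J$ be the graph on $P$ that joins Johnson neighbours agreeing in coordinate $i$. Near elements have degree $\Omega(n^2)$ in $\mathcal J$. Since $V$ is a union of components of $\mathcal J$, the sets $E$ and $Z$ have the same edge boundary in $\mathcal J$.

Let $vv'$ be a boundary edge with $v\in Z$. If $v'\in Z^+$, then either $v\cap v'\in Z$ or $v\cap v'<v'$ is a jump. If $v'\in Z^-$, then either $v\cup v'\in Z$ or $v'<v\cup v'$ is a jump. So $vv'$ can be charged to a jump with an end in $P$, or to a covering pair of $Z$ in a direction other than $i$. Each pair is charged at most $2n$ times.

Pairs of the second kind have an end in $Z\setminus V$, so there are at most $|E|+\sigma(Z)$ of them. By Lemma 4, the boundary has size $O(ng+n^2t)=O(n^2t\log n)$.

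Form $T\subseteq E$ by including each element independently with probability $c_0\log n/n^2$, where $c_0$ is a large constant. Let $E'$ be the set of $\mathcal J$-neighbours of $T$. Then $\mathbb E|T|=O(s/n)$ and $\mathbb E|E'\setminus E|=O(s)$.

All but $O(t\log n)$ elements of $E$ are near and have at least half of their $\mathcal J$-neighbours in $E$. Each of these lies outside $E'$ with probability at most $n^{-2}$. So $\mathbb E|E\setminus E'|=O(s)$. By Markov's inequality we can fix $T$ such that $Y=V\triangle E'$ satisfies
$$|T|=O(s/n),\qquad |Y\triangle Z|=O(s).$$
If $v'$ is a $\mathcal J$-neighbour of $v$, then $\tau(v')\subseteq\tau(v)^1$. Therefore
$$V\setminus V(G^1)\subseteq Y\subseteq V\cup R(G^2).\tag{6}$$

*Step 2: a convex set containing $X$.* To *clean* a set at $v\in X$ is to delete from it all neighbours of $v$ other than the partner of $v$. Cleaning deletes no element of $X$ and no element of $V\setminus V(G)$. It preserves convexity, since it removes an up-set and a down-set.

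Start with $Y$. While some $v\in X$ has at least $3\psi$ neighbours in the current set, clean at $v$. Let $T_1$ be the set of elements used and $Y_1$ the final set. As $v\in Z$ and $Z$ is thin, each step removes at most $\psi$ elements of $Z$ and at least $\psi$ elements of $Y\setminus Z$. Hence
$$|T_1|=O(s/n),\qquad|Z\setminus Y_1|=O(s),$$
and $Y_1$ also satisfies (6).

Let $S_0$ be the set of $v\in P$ that have fewer than $3\psi$ elements of $Y_1$ strictly above them and fewer than $3\psi$ strictly below them. This set is convex and contains $X$. By (6) and (T3), $S_0\subseteq V\cup R(G^2)$.

We next bound the weight of $S_0$. The set $Z^\circ$ of near elements of $Z$ is thin, and it has deficiency $O(t)$ by (3) and Lemma 4(a). So $h(Z^\circ)\ge M-O(t)$. Since $p\le4$ on $Z^\circ$, the set $Z'=Z^\circ\cap Y_1$ has $h(Z')\ge M-O(s)$.

If $u$ is near and adjacent to $v$, then $\Pr(u\in C\mid v\in C)\le1/(\eta n)$. Thus for $v\in S_0\setminus Z$,
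$$\Pr(C\cap Z'=\emptyset\mid v\in C)\ge1-\frac{6\psi}{\eta n}\ge\frac12.$$
Hence $S_0\setminus Z$ has density at most $2\Pr(C\cap Z'=\emptyset)=O(s/M)$ in every level. It follows that $|S_0\setminus Z|=O(s\sqrt n)$, and so
$$w(S_0)\le M+O(s\sqrt n).$$

*Step 3: the container.* Start with $S_0$. While the current set has weight greater than $M-t$ and some $v\in X$ has more than $\psi/2$ neighbours in it, clean at $v$. Let $T_2$ be the set of elements used and $S_1$ the final set. Each step removes weight $\Omega(n)$, so $|T_2|=O(s/\sqrt n)$.

If $w(S_1)\le M-t$, take $S=S_1$. Then $\mathrm{ma}(S)\le2^{M-t}$ by Lemma 3.

Otherwise let $S$ consist of the elements of $S_1$ that have at most $\psi/2$ elements of $S_1$ strictly above them and at most $\psi/2$ strictly below them. Then $S$ is thin and contains $X$. By the definition of $\delta^*$, we have $\delta(S)\ge\delta^*(X)>t/2$.

In both cases $S$ has the required properties. For the given $t$, it is determined by $(T,T_1,T_2)$.

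*Step 4: counting triples.* An element of $X$ with at least two neighbours in $V\cup R(G^2)$ lies in $R(G^2)$. So $T,T_1,T_2\subseteq R(G^2)$. We find a set $W\supseteq G^2$ with $|W|\le sn^{O(1)}$ for which there are few possibilities. If $G=\Lambda$, take $W=\Lambda$.

Otherwise let $Q\subseteq G$ be a maximal set with pairwise distances at least $5$. Each $x\in Q$ lies in the trace of a defect belonging to $Z$. By (T1), (T2) and thinness, at least $\eta n/2$ elements of $V(\{x\}^1)$ are outside $Z$, and hence in $E$. Either they all lie in $E\setminus E'$, or $T$ meets $V(\{x\}^2)$. The balls $\{x\}^2$, $x\in Q$, are disjoint, so $|Q|=O(s/n)$.

We have $G\subseteq Q^4$. Since $G$ is a cluster, $Q$ is connected when points at distance at most $10$ are joined. By (F4) there are at most $2^nn^{O(s/n)}$ possibilities for $Q$. Take $W=Q^6$.

By (T4), $|R(W)|\le sn^{O(1)}$. So, given $W$, there are $n^{O(s/\sqrt n)}$ choices for three subsets of $R(W)$ of size $O(s/\sqrt n)$. Since $t\ge n^2/\log n$,
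$$\log|\mathcal C|\le n+O\big(t\log^3n/\sqrt n\big)\le t/6.\qquad∎$$

## 6. Typical structure

Call a maximal antichain $I$ *$\phi$-tame* if, with respect to $\phi$, we have $|\Gamma(I)|\le M/\sqrt{\log n}$ and every cluster has size less than $n^3$.

**Proposition 9.** All but a $2^{-\Omega(n^2)}$ fraction of the maximal antichains of $P$ are tame for some phase.

*Proof.* Apply Proposition 8 with any phase, $G=\Lambda$, and $t=M2^{-j}\ge M/(n\log n)$ for $j=0,1,\dots$. A maximal antichain of $P$ contained in $S$ is a maximal antichain of $S$. So the number of $I$ with $\delta^*(I)>M/(n\log n)$ is at most $\sum_t2^{M-t/3}$. This is negligible, since $\mathrm{ma}(P)\ge2^M$.

Every other $I$ lies in a thin $Z$ with $\delta(Z)\le M/(n\log n)$. Take $\phi$ from Lemma 5. By (T1), no matching edge over $\Gamma(I)$ is a component of $Z$. So $|\Gamma(I)|=O(M/\log n)$.

It remains to exclude, for each fixed phase $\phi$, clusters $G$ of size $g$ with $n^3\le g\le M/2$. Let $X=X(I,G)$. We claim that
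$$\delta^*(X)=\Omega(g/n).\tag{7}$$
Let $Z\supseteq X$ be thin, and let $\phi'$ be the phase given for $Z$ by Lemma 5. If $\phi'=\phi$, the $g$ edges over $G$ are not components of $Z$, so $g=O(n\delta(Z))$.

If $\phi'\ne\phi$, consider the edges of $\mathcal M_{\phi'}$ that are components of $Z$, together with the $M-g$ edges of $\mathcal M_\phi$ in $X$. No chain meets two of these edges, so by (4) there are at most $M$ in total. Thus at most $g$ edges of $\mathcal M_{\phi'}$ are components of $Z$, and $g\le M-g=O(n\delta(Z))$. This proves (7).

So Proposition 8 applies to $X$ for some $t=g2^{-j}$ with $t=\Omega(g/n)$, and gives a container $S$. Let $H$ be the set of $x\in\Lambda$ whose matching edge is not a component of $S$. This set depends only on $S$. By (T1), $S\setminus V\subseteq R(H)$, so
$$\mathrm{ma}(S)=2^{M-|H|}\,\mathrm{ma}(S\cap R(H)).$$
The inclusions $X\subseteq S\subseteq V\cup R(G^2)$ give $G\subseteq H\subseteq G^2$. All other clusters of $I$ avoid $G^2$. Hence $I$ is sealed at $H$, and $I\cap R(H)\subseteq X\subseteq S$. No element of $I\setminus R(H)$ has a neighbour in $R(H)$, so $I\cap R(H)$ is a maximal antichain of $S\cap R(H)$.

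By Lemma 7, the fraction of maximal antichains having a cluster that gives rise to this $S$ is at most
$$2^{-|H|}\,\mathrm{ma}(S\cap R(H))=2^{-M}\mathrm{ma}(S)\le2^{-t/2}.$$
Summing over $S$, $t$, $g$ and $\phi$ gives $O(n\log n)\sum_{g\ge n^3}2^{-\Omega(g/n)}=2^{-\Omega(n^2)}$. ∎

Call $I$ *$\phi$-regular* if $|\Gamma(I)|\le M/n^4$ and every cluster has size less than $(1+\eta/2)n$.

**Lemma 10.** Let $\phi=(i,k)$.

(a) If $G\subseteq\Lambda$ has size $g<n^3$, then $R(G)\setminus V$ has $O(g/n)$ elements, all of rank within $3$ of $k$.

(b) Let $\mathcal I$ be either $\mathcal S_i$ or the family of all maximal antichains. The fraction of $\mathcal I$ that is $\phi$-tame but not $\phi$-regular is $2^{-\Omega(n)}$.

*Proof.* (a) Suppose that $\binom r{k+j}$ sets of size $k+j$ have trace inside $G$, where $j\ge1$ and $r\ge k+j$. By (F3), $\binom rk\le g<n^3<\binom{k+4}{k}$. So $r<k+4$ and $j\le3$, and
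$$\binom r{k+j}\le\frac4{k+1}\binom rk=O(g/n).$$
Ranks below $k$ are handled by complementation.

(b) By (T2) and (a), a cluster of size $g<n^3$ is the union of the traces of $O(g/n)$ sets of size $k\pm1$. These sets form a connected family when sets at Hamming distance at most $6$ are joined. By (F4), there are $n^{O(g/n)}$ possible clusters $G$ of size $g$ containing a given $x\in\Lambda$. For each of them there are $2^{O(g/n)}$ choices of defects, and hence of $I\cap R(G)$.

By Lemma 7, for uniformly random $I\in\mathcal I$,
$$\Pr(x\text{ lies in a cluster of size }g)\le2^{-g+O(g\log n/n)}.$$
Since $M\le2^n$, a cluster with $(1+\eta/2)n\le g<n^3$ exists with probability $2^{-\Omega(n)}$. Every cluster has size at least $\eta n$, so the expected total size of the clusters smaller than $n^3$ is at most $M2^{-\Omega(n)}$. Markov's inequality completes the proof. ∎

Call $I$ *$\phi$-dominant* if $|I\cap V_\phi|\ge|I\cap V_{\phi'}|+\eta M/5$ for every phase $\phi'\ne\phi$.

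**Lemma 11.** Let $\phi=(i,k)$. With at most $2^{M-\Omega(M)}$ exceptions, every $\phi$-tame maximal antichain is $\phi$-dominant and is not $j$-split for any $j\ne i$.

*Proof.* By Lemma 10(a), a tame $I$ has $o(M)$ defects, drawn from a fixed set of size $O(M)$. So there are $2^{o(M)}$ possible defect sets. Fix one. Then $I$ is determined by choosing an end of each of the $M-o(M)$ matching edges outside $\Gamma(I)$. It suffices to show that a uniformly random choice fails with probability $2^{-\Omega(M)}$.

Let $\phi'=(i',k')\ne\phi$. Then $V_\phi\setminus V_{\phi'}$ contains ends of at least $(\eta-o(1))M$ distinct edges. If $k'\ne k$, use the level of $V_\phi$ that $V_{\phi'}$ misses. If $k'=k$, use the sets in $L_{k+1}$ that contain $i$ but not $i'$. By Chernoff's bound, at least $\eta M/4$ of these ends are chosen, except with probability $2^{-\Omega(M)}$. Since $|I\setminus V_\phi|=o(M)$, this gives dominance.

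Now let $j\ne i$, and fix $a\notin\{i,j\}$. For a $(k-1)$-set $z$ avoiding $a,i,j$, a $j$-split antichain cannot contain both $z\cup\{a,i\}$ and $z\cup\{j\}$. This forbids one of the four choices on each of $\Omega(M)$ disjoint pairs of edges of $\mathcal M_\phi$. So the probability of being $j$-split is at most $(3/4)^{\Omega(M)}$. ∎

Let $\mathcal G_\phi$ be the family of maximal antichains that are $\phi$-regular and $\phi$-dominant. These families are pairwise disjoint. Proposition 9 and Lemmas 10 and 11 give
$$\mathrm{ma}(P)=(1+o(1))\sum_\phi|\mathcal G_\phi|.\tag{8}$$

## 7. The count

Say that an antichain $I'$ *has phase $\phi$* if $\phi$ is the unique phase maximizing $|I'\cap V_\phi|$. For $\phi=(i,k)$ we have the following.

**(P)** If $I\in\mathcal G_\phi$, $J\subseteq I\cap(L_k\cup L_{k+1})$ and $|J|\le M/n^4$, then every antichain $I'\supseteq I\setminus J$ of $P$ has phase $\phi$.

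Indeed, $I\triangle I'\subseteq N[J]$ by (2). All the sets $V_{\phi'}$ lie within three consecutive levels, and these levels contain only $O(n^2|J|)=o(M)$ elements of $N[J]$.

A *diamond* for $\phi$ is a pair $z\subset y\subseteq[n]\setminus\{i\}$ with $|z|=k-1$ and $|y|=k+1$. Its *middles* are the two points of $\tau(y)\cap\tau(z)$. They are adjacent in $\Lambda$ and determine the diamond. Its *support* is $\tau(y)\cup\tau(z)$, which has size $(k+1)+(n-k)-2=m$. The number of diamonds is
$$d=\tfrac12k(m-k)M=2^m\lambda.$$
For an antichain $I$, let $\beta(I)$ be the set of diamonds with $(y,0),(z,1)\in I$.

For a set $\beta$ of diamonds with disjoint supports, let $H_\beta$ be the union of the supports. Let $J_\beta$ consist of the following elements for each diamond of $\beta$:
$$(y,0),\qquad(z,1),\qquad(x,1)\ \text{ for }x\in\tau(y)\setminus\tau(z),\qquad(x,0)\ \text{ for }x\in\tau(z)\setminus\tau(y).$$
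Then $J_\beta$ is an antichain in $R(H_\beta)\cap(L_k\cup L_{k+1})$, and $|J_\beta|=|H_\beta|=m|\beta|$.

### Upper bound

Let $I\in\mathcal G_\phi$ and $\beta=\beta(I)$. Every defect of $I$ has rank $k\pm1$, since any other defect has a trace of size $\Omega(n^2)$. The traces of two distinct defects therefore share at most two points.

If the cluster containing the support of a diamond of $\beta$ contained the trace of a third defect, it would have size at least $m+\eta n-4$. This contradicts regularity. So the supports of the diamonds of $\beta$ are distinct clusters, $I$ is sealed at $H_\beta$, and $I\cap R(H_\beta)=J_\beta$. Moreover $I\setminus J_\beta$ is split, since a violating pair would have ranks $k+1$ and $k-1$ and so would belong to $\beta$.

Let $\mathcal S_\phi$ be the set of members of $\mathcal S_i$ that have phase $\phi$. By (P), all $2^{m|\beta|}$ switchings $I^U$ at $H_\beta$ lie in $\mathcal S_\phi$. By Lemma 7, at most $2^{-m|\beta|}|\mathcal S_\phi|$ members of $\mathcal G_\phi$ have a given $\beta$. Hence
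$$|\mathcal G_\phi|\le(1+2^{-m})^d\,|\mathcal S_\phi|\le e^\lambda|\mathcal S_\phi|.$$
For each $i$ we have $\sum_{k\in K}|\mathcal S_{(i,k)}|\le|\mathcal S_i|=\Xi$. So (8) gives
$$\mathrm{ma}(P)\le(1+o(1))\,n\,e^\lambda\,\Xi.\tag{9}$$

### Lower bound

For $\phi=(i,k)$ put $\mathcal T_\phi=\mathcal G_\phi\cap\mathcal S_i$. By Proposition 9, (9) and $\lambda=O(n^{3/2})$, only $o(\Xi)$ maximal antichains are tame for no phase. By Lemma 11, only $o(\Xi)$ members of $\mathcal S_i$ are tame for a phase whose direction is not $i$. By Lemmas 10(b) and 11, only $o(\Xi)$ members of $\mathcal S_i$ are $(i,k)$-tame without lying in $\mathcal T_{(i,k)}$. Therefore
$$\sum_\phi|\mathcal T_\phi|=(1-o(1))\,n\,\Xi.\tag{10}$$

Fix $\phi$. Call a set $\beta$ of diamonds *spread* if $|\beta|\le n^2$ and the supports are pairwise at distance at least $2$. Each diamond conflicts with only $n^{O(1)}$ others, while $d=2^{\Omega(n)}$. So, uniformly for $r\le n^2$, there are $(1-o(1))d^r/r!$ spread sets of size $r$.

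Fix a spread $\beta$. The permutations of $[n]\setminus\{i\}$ preserve $\mathcal T_\phi$ and act transitively on $\Lambda$. So a given point of $\Lambda$ lies in $\Gamma(I)$ for at most an $n^{-4}$ fraction of $I\in\mathcal T_\phi$. As $|H_\beta|\le n^3$, at least $(1-1/n)|\mathcal T_\phi|$ members $I$ of $\mathcal T_\phi$ satisfy $\Gamma(I)\cap H_\beta=\emptyset$.

Such an $I$ is sealed at $H_\beta$, and $U=I\cap R(H_\beta)$ consists of one end of each matching edge over $H_\beta$. Extend the antichain $(I\setminus U)\cup J_\beta$ to a maximal antichain $I'$. By (2), $I'$ and $U$ determine $I$. So we obtain at least
$$(1-1/n)\,2^{-m|\beta|}\,|\mathcal T_\phi|$$
distinct maximal antichains $I'$.

Different pairs $(\phi,\beta)$ give different antichains. By (P), $I'$ has phase $\phi$, so it suffices to check that $\beta(I')=\beta$. Clearly $\beta\subseteq\beta(I')$.

If $x\notin H_\beta$, Lemma 6 gives an element of $I$ that is $\ge(x,1)$ or $\le(x,0)$. This element is not in $U$, so it belongs to $I'$. Hence $x$ is not a middle of any diamond $(z,y)\in\beta(I')$, since that would give $(z,1)<(x,1)$ and $(x,0)<(y,0)$ with $(z,1),(y,0)\in I'$.

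So both middles of a diamond of $\beta(I')$ lie in $H_\beta$. The antichain $I'$ contains no end of the matching edges over them, so by the definition of $J_\beta$ they are middles of diamonds of $\beta$. They are adjacent and $\beta$ is spread, so they are the two middles of a single diamond of $\beta$. Thus $\beta(I')=\beta$.

Summing over $\phi$ and $\beta$, and using (10) and $\lambda=O(n^{3/2})$, we get
$$\mathrm{ma}(P)\ge(1-o(1))\sum_\phi|\mathcal T_\phi|\sum_{r\le n^2}\frac{\lambda^r}{r!}=(1-o(1))\,n\,e^\lambda\,\Xi.$$
Together with (9) this proves (1), and hence Theorems 1 and 2. ∎
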